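\documentclass[aps,amsfonts,amssymb,amsmath,nofootinbib,notitlepage]{revtex4-1}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The magnetic shift of the r-modes of slowly rotating relativistic stars\\ beyond the Cowling approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the magnetic shift of the r-mode frequency $\sigma$ of a slowly rotating barotropic star in general relativity. The metric perturbations and the exterior field are included, and the equilibrium field may have any geometry. The shift is of order $B^2$ and is fixed by the second variation of the magnetic energy along the mode. For the slow-rotation equations we prove this without a spectral gap, for all weak fields outside a set of strengths of density zero. An aligned equilibrium dipole with polar field $B_p$ gives, in the Newtonian limit, $\delta\sigma/\sigma=\frac23B_p^2R/(M\Omega^2)$ for uniform density, and the coefficient is $0.702$ for a $\Gamma=2$ polytrope. The sign is opposite to that of earlier dipole calculations. For uniform density, relativity multiplies $\delta\sigma$ by $1-2.118\,M/R$ at first post-Newtonian order. For axisymmetric fields and Newtonian current quadrupole radiation, the growth time obeys $\delta t_{gw}/t_{gw}=-5\,\delta\sigma/\sigma$ at order $B^2$, and no stable field, however strong, shortens it by more than 35\%.
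\end{abstract}

\maketitle

\section{Introduction}

Gravitational radiation drives the r-modes of a perfect fluid star unstable at any rotation rate \cite{Andersson,FM,LOM}. Without a magnetic field, their frequencies and growth times are known in full general relativity for slow rotation \cite{LAF,LFA} and, recently, for rapid rotation \cite{GS,TL}. Magnetic r-modes have been studied mostly in Newtonian gravity. Malkus solved the case of a uniform axial current \cite{Malkus}, and numerical results exist for toroidal fields \cite{LJP,ALY} and for a fluid shell \cite{ARR}. Morsink and Rezania \cite{MR} gave a mode expansion for general fields and evaluated its diagonal term for dipoles that are force-free inside the star. They found a larger frequency in the rotating frame, which means a smaller frequency $\sigma$ in the inertial frame. For self-consistent poloidal equilibria, the evolutions of Lander and Jones \cite{LJ} could not resolve axial-led modes, because a hydromagnetic instability dominated them.

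The relativistic problem was treated by Chirenti and Sk\'akala \cite{CS}, who evolved perturbations of one dipole model in the Cowling approximation. They reported a decrease of $\sigma$ of up to 5\%, proportional to $B^2$ or to $B^4$ depending on the rotation rate, and a non-monotonic change of the growth time $t_{gw}$. They left open the size of these effects at magnetar rotation rates. We know of no calculation of the magnetic r-mode shift that includes the metric perturbations.

Here we treat the problem analytically. We obtain the shift without the Cowling approximation, for any barotropic equation of state and any equilibrium field, and we evaluate it in closed form for dipoles. The r-mode need not be isolated in the spectrum and the field may be unstable, so ordinary perturbation theory does not apply and a separate proof is given. We also relate the change of $t_{gw}$ to the change of $\sigma$, and bound it for any ratio of magnetic to rotational energy. The reduction of the field equations and the post-Newtonian calculation are formal expansions, as in \cite{LAF}. Results 1--3 below are proved for the reduced equations.

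Section \ref{sec:bg} sets up the equilibrium star and Sec.~\ref{sec:eq} derives its perturbation equations. The frequencies are obtained in Sec.~\ref{sec:freq} and the growth times in Sec.~\ref{sec:gw}. Section \ref{sec:concl} contains our conclusions, and the longer derivations are in two appendices. (We use Gaussian units with $c=G=1$, and a bar denotes complex conjugation.)

\section{The background model}\label{sec:bg}

The star is a perfectly conducting barotropic fluid with baryon density $n$, energy density $\epsilon$ and pressure $p$. It has mass $M$, radius $R$ and uniform angular velocity $\Omega$, and it is stable when $\Omega=B=0$. We count $\Omega$, $B$ and $\partial_t$ as first order quantities. Thus the rotation and Alfv\'en frequencies are small compared with $\Omega_K=\sqrt{M/R^3}$, but their ratio is arbitrary. The metric is
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad N=e^{\nu/2},\qquad h=e^{\lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
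\end{equation}
Here $N$, $h$, $n$, $\epsilon$ and $p$ take their Tolman--Oppenheimer--Volkoff values up to second order terms, and $\mu=(\epsilon+p)N/n$ is constant. In equilibrium $\beta=-\omega(r)\partial_\phi$, with $\omega$ the frame dragging function \cite{Hartle}. Vector operations, the derivative $D$ and the volume $dV$ refer to $h$.

The equilibrium field corotates with the star and satisfies
\begin{equation}
D\cdot B=0,\qquad \curl(NB)=4\pi J ,
\end{equation}
where the redshifted current $J$ vanishes for $r>R$. We assume that:
\begin{itemize}
\item $B$ is smooth on each side of the surface and continuous across it, so that $J$ is tangent to it;
\item $|J|^2/n$ is bounded;
\item $J\times B/n$ is a gradient, which is the condition for barotropic equilibrium.
\end{itemize}
No symmetry is required.

Our main example is the dipole with vector potential $A_\phi=a(r)\sin^2\theta$. Equilibrium requires $J^\phi\propto n$, so that \cite{KOK}
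\begin{equation}\label{GS}
\left(e^{(\nu-\lambda)/2}a'\right)'-\frac{2e^{(\nu+\lambda)/2}}{r^2}\,a=-\alpha,\qquad \alpha\propto n\,r^2e^{\lambda/2}.
\end{equation}
The field at the pole is $B_p=2a(R)/R^2$. We measure its strength by
\begin{equation}
\mathcal B=\frac{B_p^2R}{M\Omega^2}.
\end{equation}

\section{Perturbation equations}\label{sec:eq}

\subsection{The slow-motion form of the field equations}

We extend the ordering of \cite{LAF} to magnetized stars. Let $v^i=u^i/u^t$ be of first order. Baryon conservation gives $D\cdot(nv)=0$, with $v$ tangent to the surface. We call smooth vector fields with these two properties \emph{admissible}.

At first order the only nontrivial Einstein equation is the momentum constraint,
\begin{equation}\label{mom}
D^j\left[N^{-1}\left(D_{(i}\beta_{j)}-h_{ij}D\cdot\beta\right)\right]=8\pi(\epsilon+p)N^{-1}(v+\beta)_i .
\end{equation}
By the background equations it is equivalent to $\curl[N^3\curl(N^{-2}\beta)]=-16\pi\mu nv$. The source is divergence-free, so a decaying solution exists, and it is unique up to $\beta\to\beta+N^2Df$. We choose $f$ so that $D\cdot\beta=0$ and call the solution $\beta[v]$. The momentum per baryon $\Pi_a=(\epsilon+p)u_a/n$ then has spatial components
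\begin{equation}
\Pi_i[v]=\mu N^{-2}(v+\beta[v])_i .
\end{equation}

The exact Euler equation is $nu^a(d\Pi)_{ab}=F_{ba}j^a$, where $j^a$ is the 4-current. We divide it by $nu^t$ and keep the leading terms, which are of second order. Together with the induction equation this gives
\begin{equation}\label{euler}
\partial_t\Pi_i+v^j(d\Pi)_{ji}-\partial_i\Pi_t=\frac{(J\times B)_i}{n},\qquad \partial_tB=\curl(v\times B).
\end{equation}
The second order changes of the metric and of the fluid, including the magnetic and centrifugal deformations, enter only through the gradient $\partial_i\Pi_t$. They drop out when we integrate against $n\bar\eta^i$ with $\eta$ admissible.

\subsection{The form of the equations suitable for perturbation theory}

We linearize Eq.~\eqref{euler} about $v=\Omega\partial_\phi$. For an admissible displacement $\xi$,
\[
\delta v=(\partial_t+\Omega\mathcal L_{\partial_\phi})\xi,\qquad \delta_\xi B=\curl(\xi\times B).
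\]
Outside the star, $\delta_\xi B$ denotes the current-free field with the same normal component at $r=R$. Let $\xi\propto e^{-ist}$ in the rotating frame, so that $\sigma=s+m\Omega$ for azimuthal number $m$. Then, for all admissible $\eta$,
\begin{equation}\label{master}
s^2\langle\eta,\xi\rangle-s\langle\eta,G\xi\rangle-W(\eta,\xi)=0,
\end{equation}
where, with $\Pi_0=\Pi[\Omega\partial_\phi]$,
\begin{align}
\langle\eta,\xi\rangle&=\int n\,\bar\eta^i\,\Pi_i[\xi]\,dV,\qquad
\langle\eta,G\xi\rangle=i\int n\,(d\Pi_0)_{ij}\bar\eta^i\xi^j\,dV,\label{AG}\\
W(\eta,\xi)&=\frac1{4\pi}\int_{\mathbb R^3}N\,\overline{\delta_\eta B}\cdot\delta_\xi B\,dV+\int_{r<R}J\cdot(\bar\eta\times\delta_\xi B)\,dV.\label{W}
\end{align}
The form $W$ is $-\int\bar\eta\cdot\delta(J\times B)\,dV$ after one integration by parts, with the perturbed surface current included. Its Newtonian counterpart is the magnetic part of the energy principle \cite{Bernstein,GA}. The Cowling approximation amounts to omitting $\beta[\xi]$. Equation \eqref{master} is invariant under a common rescaling of $s$, $\Omega$ and $B$. For a given star and field geometry, $\sigma/\Omega$ therefore depends only on $B/\Omega$.

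We need three properties of these forms. First, contracting Eq.~\eqref{mom} with $\bar\beta[\eta]$ and integrating gives
\[
\langle\eta,\xi\rangle=\int\frac{\epsilon+p}{N}\,\overline{(\eta+\beta[\eta])}\cdot(\xi+\beta[\xi])\,dV+\frac1{8\pi}\int\frac1N\,D_{(i}\bar\beta_{j)}[\eta]\,D^i\beta^j[\xi]\,dV ,
\]
which is a positive inner product. The map $\xi\mapsto\beta[\xi]$ gains derivatives and is thus compact in $L^2(n\,dV)$. Hence the norm $\|\cdot\|$ is equivalent to that of $L^2(n\,dV)$. On the completion $\mathcal H$ of the admissible fields, the Coriolis operator $G$ is bounded and self-adjoint.

Second, $W$ is Hermitian. Cartan's formula shows that $\eta\times\delta_\xi B-\xi\times\delta_\eta B$ equals $[\xi,\eta]\times B$ plus a gradient. The gradient is orthogonal to $J$. So is the first term, because $[\xi,\eta]$ is admissible and the star is in equilibrium.

Third, the last integral in Eq.~\eqref{W} is at most a constant times $\|\eta\|\,\|\delta_\xi B\|_{L^2}$, since $|J|^2/n$ is bounded. It follows that
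\begin{equation}\label{lower}
W(\xi,\xi)\ge-\kappa^2\|\xi\|^2
\end{equation}
for some $\kappa\ge0$ proportional to the field strength. The map $\xi\mapsto\delta_\xi B$ is closable, because it is a differential operator inside the star and the exterior field is fixed by the normal component. So $W$ is closable too. We use its closure, with domain $\mathcal V$.

\subsection{The magnetic energy of a displacement}

Let $E=\int NB^2dV/8\pi$. Transport the interior field along the flow of a real admissible $\xi$, keeping the exterior current-free. The first two derivatives of the interior vector potential are $\xi\times B$ and $\xi\times\delta_\xi B$, so Eq.~\eqref{W} gives $W(\xi,\xi)=E''$. This is the relativistic version of the second variation along volume preserving flows \cite{Moffatt}. For complex $\xi$ the contributions of the real and imaginary parts add.

The flow transports $B/n$ and preserves $n\,dV$. Pulling back the interior integral moves all derivatives off the field:
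\begin{equation}\label{Win}
W_{\rm in}=\frac1{8\pi}\int_{r<R}\frac{B^iB^j}{n}\,\Re\,\mathcal L_{\bar\xi}\mathcal L_\xi(Nn\,h_{ij})\,dV .
\end{equation}
For the exterior, let $b$ be the surface flux per unit solid angle $do$. The exterior energy is $\oint b\,\Lambda b\,do/8\pi$, where $\Lambda$ multiplies harmonics of degree $\ell$ by
\begin{equation}\label{Lambda}
\Lambda_\ell=-\frac{1-2M/R}{\ell(\ell+1)}\,\frac{b_\ell'(R)}{b_\ell(R)},\qquad b_\ell=r^{-\ell}\,{}_2F_1(\ell,\ell+2;2\ell+2;2M/r).
\end{equation}
Here $b_\ell$ is the decaying solution of $(N^2b_\ell')'=\ell(\ell+1)b_\ell/r^2$. The flux is carried along the surface as a density, $\delta b=-{\rm div}_{S^2}(b\xi)$. Differentiating twice gives
\begin{equation}\label{Wex}
W_{\rm ex}=\frac1{4\pi}\Re\oint\overline{\delta b}\,\left(\Lambda\,\delta b+\xi^i\partial_i\Lambda b\right)do,\qquad W(\xi,\xi)=W_{\rm in}+W_{\rm ex}.
\end{equation}

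\section{The results for the r-mode frequencies}\label{sec:freq}

\subsection{The shift for any field and any compactness}

Let $\xi_0\in\mathcal V$ be a mode of the unmagnetized star, with $G\xi_0=s_0\xi_0$ and $s_0\ne0$. Our general formula is
\begin{equation}\label{shift}
\delta\sigma=\frac{k}{s_0}+o(B^2),\qquad k=\frac{W_{\rm in}+W_{\rm ex}}{\langle\xi_0,\xi_0\rangle},
\end{equation}
with Eqs.~\eqref{Win} and \eqref{Wex} evaluated on $\xi_0$.

In a dense or continuous spectrum the mode need not survive as an exact eigenfunction, so we state the meaning of Eq.~\eqref{shift} in terms of the response of the star. Normalize $\|\xi_0\|=1$, scale the field as $B\to\sqrt q\,B$, and drive the star with a force of shape $\xi_0$:
\begin{equation}\label{resp}
\langle\eta,(s-G)u\rangle-\frac qs\,W(\eta,u)=\langle\eta,\xi_0\rangle\qquad\text{for all }\eta\in\mathcal V .
\end{equation}
For $q=0$ the response is $u=\xi_0/(s-s_0)$.

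\medskip\noindent\textbf{Result 1.} \emph{Suppose that $s_0$ is a simple eigenvalue of $G$, not necessarily isolated, within a symmetry class preserved by the field. There is a set $\mathcal S\subset(0,\infty)$, with $|\mathcal S\cap(0,q_1)|/q_1\to1$ as $q_1\to0$, such that as $q\to0$ in $\mathcal S$:}
\begin{itemize}
\item[(a)] \emph{$q\,u(s_0+q\zeta)\to\xi_0/(\zeta-k/s_0)$ in norm, for every nonreal $\zeta$;}
\item[(b)] \emph{Eq.~\eqref{master} has a real point of its spectrum at $s_0+qk/s_0+o(q)$.}
\end{itemize}
\emph{If $|W(\eta,\xi_0)|\le{\rm const}\,\|\eta\|$ for all $\eta$, no values of $q$ need to be excluded.}
\medskip

So the whole spectral line moves by the amount \eqref{shift}, with unchanged strength and a width that is small compared with the shift. The excluded set leaves room for avoided crossings with high Alfv\'en overtones. The proof is in Appendix \ref{A1}, where we also show that $k/s_0$ is the centroid of the line if $s_0$ is degenerate. The ratio $k/B^2$ does not depend on $\Omega$. The leading weak-field law therefore cannot change from $B^2$ to $B^4$ with the rotation rate.

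\subsection{Arbitrary fields in the Newtonian limit (for $\ell=m=2$)}

In cylindrical components $(\varpi,\phi,z)$ the Newtonian r-mode of any barotropic star is
\begin{equation}\label{X}
X=(\varpi z,\;i\varpi z,\;-\varpi^2)\,e^{2i\phi},\qquad s_0=-\tfrac23\Omega,\qquad\sigma_0=\tfrac43\Omega,\qquad I\equiv\langle X,X\rangle=\frac{16\pi}5\int_0^R\rho r^6dr ,
\end{equation}
where $\rho$ is the mass density. Its flow preserves $r$, so in Eq.~\eqref{Win} the Lie derivatives act only on the metric. In flat space
\[
Q(B)\equiv\tfrac12B^iB^j\Re\,\mathcal L_{\bar X}\mathcal L_X\delta_{ij}=|B\cdot\nabla X|^2+B^iB^j\nabla_i\Re(\bar X\cdot\nabla X_j).
\]
Direct differentiation gives
\begin{align*}
|B\cdot\nabla X|^2&=2(zB_\varpi+\varpi B_z)^2+2z^2B_\phi^2+4\varpi^2(B_\varpi^2+B_\phi^2),\\
\Re(\bar X\cdot\nabla X)&=\left(\varpi(2z^2-\varpi^2),\;0,\;-4\varpi^2z\right).
\end{align*}
The cross terms cancel, and
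\begin{equation}\label{Q}
W_{\rm in}=\frac1{4\pi}\int Q\,dV,\qquad Q=(4z^2+\varpi^2)B_\varpi^2+(4z^2+3\varpi^2)B_\phi^2-2\varpi^2B_z^2 .
\end{equation}
The relative shift is $\delta\sigma/\sigma_0=-9k/(8\Omega^2)$. Toroidal fields thus always lower $\sigma$, while a vertical field away from the axis raises it. As a check, take uniform density and $B_\phi=\sqrt{4\pi\rho}\,\omega_A\varpi$. Equation \eqref{Q} gives $k=8\omega_A^2/3$, in agreement with the exact solution of \cite{Malkus}.

The shift is bounded by the magnetic energy alone. Since $-2r^2B^2\le Q\le4r^2B^2$, we have $-4R^2E_{\rm in}\le W_{\rm in}\le8R^2E_{\rm in}$.

For the exterior, extend the flow so that every sphere $r>R$ has the same angular motion as the surface. The current-free field minimizes the energy at given flux, so the transported field gives an upper bound on $E_{\rm ex}$. The same energy is the maximum over $\Phi$ of $\oint b\Phi\,do/4\pi-\int|\nabla\Phi|^2dV/8\pi$, so the transported potential gives a lower bound. Both bounds are equalities at the start of the flow, and hence they bound the second derivative. For an area preserving flow, the inverse metric of a sphere is the metric rotated by a right angle. We obtain
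\[
-\frac{R^2}{4\pi}\int_{r>R}\frac{Q(\hat r\times B)}{r^2}\,dV\le W_{\rm ex}\le\frac{R^2}{4\pi}\int_{r>R}\frac{Q(B_\perp)}{r^2}\,dV ,
\]
where $B_\perp$ is the horizontal field. A vacuum multipole has the fraction $\ell/(2\ell+1)<1/2$ of its energy in $B_\perp$, so $|W_{\rm ex}|\le4R^2E_{\rm ex}$. For every geometry, to order $B^2$,
\begin{equation}\label{bound}
-4R^2E\le W(X,X)\le8R^2E,\qquad -\frac{9R^2E}{I\Omega^2}\le\frac{\delta\sigma}{\sigma_0}\le\frac{9R^2E}{2I\Omega^2}.
\end{equation}
The constants are optimal among divergence-free fields, if equilibrium is not imposed. They are approached by thin vertical loops just below the equatorial surface and by a small toroidal ring just below a pole.

\subsection{The dipole field}

The field $X$ is admissible in a relativistic star too. Its flow leaves $(e^\lambda-1)dr^2$ invariant, so $W_{\rm in}=\int NQ\,dV/4\pi$, with $Q$ evaluated in the flat frame built from $(r,\theta,\phi)$. For the dipole these components are $B_r=2e^{-\lambda/2}a\cos\theta/r^2$ and $B_\theta=-e^{-\lambda/2}a'\sin\theta/r$, and
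\[
Q/r^2=(1-\cos^4\theta)B_r^2+2\sin\theta\cos\theta\,(3+\cos^2\theta)B_rB_\theta+(\cos^4\theta+5\cos^2\theta-2)B_\theta^2 .
\]
At the surface $\delta b=2Ra\sin^2\theta\,e^{2i\phi}$ has degree 2, and $X^i\partial_i\Lambda b=-\Lambda_1\delta b$. The angular integrals give
\begin{equation}\label{Wdip}
W(X,X)=\frac{16}{105}\left[\int_0^Re^{(\nu-\lambda)/2}\left(5a^2-12raa'-4r^2a'^2\right)dr-14(\Lambda_1-\Lambda_2)R^2a(R)^2\right].
\end{equation}

Now take the Newtonian limit and set $R=a(R)=1$. Then $\Lambda_\ell=1/(\ell+1)$ and $a'(1)=-1$. Equation \eqref{GS} gives $\int r^2a'^2dr=\int(r^2a\alpha-a^2)\,dr-2$, and the bracket in Eq.~\eqref{Wdip} becomes
\begin{equation}\label{w2}
w_2=15\int_0^1a^2dr-4\int_0^1r^2a\alpha\,dr-\frac13,\qquad\frac{\delta\sigma}{\sigma_0}=-\frac3{70}\,\frac{MR^4}{I}\,w_2\,\mathcal B .
\end{equation}
The solution of Eq.~\eqref{GS} is $a(r)=\int r^2\max(r,x)^{-3}\,d\mathcal P(x)$, where $d\mathcal P=x^2\alpha\,dx/3\propto\rho x^4dx$ has total weight one. For any equation of state this yields
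\begin{equation}\label{kernel}
w_2=\iint\left(\frac{33}{2x_>}-\frac{21x_<^2}{2x_>^3}\right)d\mathcal P\,d\mathcal P-\frac{46}3 ,
\end{equation}
where $x_<$ and $x_>$ are the smaller and the larger integration variable.

For uniform density, $a=(5r^2-3r^4)/2$, $w_2=-16/3$ and $I=12MR^4/35$. For the $\Gamma=2$ polytrope, put $y=\pi r$ and $a_*=(\pi^2-6)/3$. Then
\[
a_*a=\frac{y^2}3+y\sin y+2\cos y-\frac{2\sin y}y,\qquad a_*\alpha=\pi^2y\sin y,
\]
\[
a_*^2\int_0^1a^2dr=\frac{\pi^4}{45}+\frac{5\pi^2}6-\frac{37}4,\qquad a_*^2\int_0^1r^2a\alpha\,dr=\frac{13\pi^4}{30}-8\pi^2+42 .
\]
So $w_2\simeq-2.693$, while $I/MR^4=\frac45(1-20/\pi^2+120/\pi^4)\simeq0.1644$. The shifts are
\begin{equation}\label{newt}
\frac{\delta\sigma}{\sigma_0}=+\frac23\,\mathcal B\quad\text{(uniform density)},\qquad\frac{\delta\sigma}{\sigma_0}\simeq+0.702\,\mathcal B\quad(\Gamma=2).
\end{equation}

In both stars the field \emph{raises} the gravitational wave frequency. The reason can be seen from $\Im X=x\,(\mathbf r\times\hat x)-y\,(\mathbf r\times\hat y)$, in Cartesian coordinates. Each term turns two halves of the star in opposite senses about a horizontal axis. This is a smooth version of the Flowers--Ruderman displacement \cite{FR,MRA}, and here it releases magnetic energy. The negative value of $W$ is consistent with the instability of the axial-led class seen in \cite{LJ}. The dipoles of \cite{MR} carry a current sheet at the surface, whose work is absent from their coupling integrals, and this leaves only a positive term. The sign is not universal: Eq.~\eqref{kernel} is positive for sufficiently centrally condensed stars.

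The sign also depends on the angle $\chi$ between the magnetic and rotation axes. The form $W$ is quadratic in the dipole moment. By the Wigner--Eckart theorem, its eigenvalues on the five-dimensional space spanned by the rotations of $X$ are linear in $m'^2$, where $m'$ is the azimuthal number about the magnetic axis. The mean of $m'^2$ in the state $X$ is $4-3\sin^2\chi$. The member with $m'=0$ and the same norm is $\sqrt6\,\varpi z\,\hat\phi$, for which $W=6\int\varpi^2B_z^2\,dV/4\pi$. So in Eq.~\eqref{w2}
\begin{equation}
w_2\to w_2+\tfrac34(w_0-w_2)\sin^2\chi,\qquad w_0=6+\int_0^1\left(3a^2+18r^2a'^2\right)dr .
\end{equation}
For uniform density $w_0=15$ and $\delta\sigma/\sigma_0=\left(\frac23-\frac{61}{32}\sin^2\chi\right)\mathcal B$, which changes sign at $\chi\simeq36^\circ$.

\subsection{The relativistic correction}

A relativistic r-mode has both axial and polar parts \cite{LAF}, and both contribute to Eq.~\eqref{shift}. In Appendix \ref{A2} we evaluate all the terms to first order in $C=M/R$, for uniform density and an aligned dipole. The result is
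\begin{equation}\label{PN}
\frac\sigma\Omega=\frac43+\frac{16}{45}\,C+\frac89\,\mathcal B\left(1-\frac{234829}{110880}\,C\right).
\end{equation}
The first two terms agree with \cite{LAF}. The relativistic factor in the magnetic term is $1-2.118\,C$, a reduction of about 30\% at $C=0.15$. In the Cowling approximation the same expansion gives $1-2.675\,C$, which overestimates the correction by 26\%.

We can compare the size of the shift with \cite{CS}. Their star has $\Gamma=2$, $M=1.4M_\odot$, $R=14.08$ km and $B_p=0.0974B_c$, where $B_c$ is the central field. For $B_c=3.3\times10^{15}$ G and $\Omega=0.07\Omega_K$ this gives $\mathcal B\simeq1.6\times10^{-4}$. For any current of one sign, $B_c/B_p=\int x^{-3}d\mathcal P$. Equation \eqref{kernel} and Jensen's inequality then give
\[
-\tfrac{28}3\le w_2\le\tfrac{33}2(B_c/B_p)^{1/3}-\tfrac{46}3<21 .
\]
The Newtonian shift is thus below 0.1\% in magnitude, and we do not recover their decrease of almost 4\%. The two problems are not identical. Their current $\alpha\propto r^2\epsilon^2$ does not satisfy the barotropic equilibrium condition, and they do not match the perturbation to an exterior field.

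\section{The growth time of the r-mode instability}\label{sec:gw}

Like \cite{LOM,CS}, we use the Newtonian multipole formalism, and we keep the current quadrupole $S_{ij}$. In this section the star is Newtonian, the field is symmetric about the rotation axis, and $m=2$.

Radiation reaction adds the term $\frac{16}{45}\epsilon_{ijk}x^jx^l\,d^5S_{kl}/dt^5$ to $\beta_i$ \cite{Blanchet,Rezzolla}. For $m=2$ this equals $-\frac4{45}X\,d^5\langle X,\delta v\rangle/dt^5$. The radiation therefore couples only to the component along $X$, whatever the field. With $\xi_0=X/\sqrt I$, Eq.~\eqref{master} becomes
\begin{equation}\label{rr}
s^2\left[\langle\eta,\xi\rangle-i\Theta(s)\langle\eta,\xi_0\rangle\langle\xi_0,\xi\rangle\right]-s\langle\eta,G\xi\rangle-W(\eta,\xi)=0,\qquad\Theta(s)=-\tfrac4{45}I(s+2\Omega)^5 .
\end{equation}
For $B=0$ it has the root $s_*\simeq s_0+i\gamma_0$. Here $\gamma_0=s_0\Theta(s_0)=\frac2{45}I\sigma_0^6\ll\Omega$ is the growth rate of \cite{LOM}.

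\medskip\noindent\textbf{Result 2.} \emph{Fix the star and $\Omega$. For every sufficiently weak field of a given geometry, Eq.~\eqref{rr} has exactly one eigenvalue near $s_*$. Up to relative corrections of order $\gamma_0/\Omega$, its frequency and its growth time $t_{gw}=1/\Im s$ change by}
\begin{equation}\label{five}
\delta\sigma=\frac k{s_0}+o(B^2),\qquad\frac{\delta t_{gw}}{t_{gw}}=-5\,\frac{\delta\sigma}{\sigma_0}+o(B^2).
\end{equation}

No simplicity assumption and no excluded field strengths are needed here. To prove it, let $F(s)=\langle\xi_0,u\rangle$, with $u$ the solution of Eq.~\eqref{resp}. Near $s_*$, any solution of Eq.~\eqref{rr} has the form $\xi=is\Theta\langle\xi_0,\xi\rangle u$. The eigenvalues are therefore the roots of $1/F=is\Theta$. Appendix \ref{A1} shows that, uniformly near $s_*$,
\begin{equation}\label{Finv}
1/F(s)=s-s_0-qk/s+o(q).
\end{equation}
The eigenvalue equation is then $s^2(1-i\Theta)-s_0s=qk+o(q)$, and by Rouch\'e's theorem it has one root near $s_*$. The derivative of the left side at $s_*$ is
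\[
2s_*-s_0-i(s^2\Theta)'=s_0\left[1-5i\gamma_0/\sigma_0+O(\gamma_0^2/\Omega^2)\right].
\]
So the root moves by $(qk/s_0)[1+5i\gamma_0/\sigma_0+O(\gamma_0^2/\Omega^2)]+o(q)$, which proves Eq.~\eqref{five}.

The aligned dipoles of Eq.~\eqref{newt} thus speed up the instability. We find $\delta t_{gw}/t_{gw}=-\frac{10}3\mathcal B$ for uniform density and $-3.51\,\mathcal B$ for $\Gamma=2$. We have not shown that the remainder in Eq.~\eqref{five} is uniform in $\gamma_0$, so it should not be extrapolated to strong fields. The next statement has no restriction on $B/\Omega$.

\medskip\noindent\textbf{Result 3.} \emph{Suppose that the field is stable, in the sense that $W\ge0$ for $m=2$. Then the growth rate $\gamma$ given by the current quadrupole formula, for any mode of Eq.~\eqref{master} with real $s\neq0$, satisfies}
\begin{equation}\label{gbound}
\frac\gamma{\gamma_0}\le\min\left\{\frac{3125}{2048},\;1+\frac{81\,k}{64\,\Omega^2}\right\}.
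\end{equation}

Indeed, the mode energy in the rotating frame is $\frac12[s^2\|\xi\|^2+W(\xi,\xi)]$, and radiation changes it at the rate $s^3\Theta|\langle\xi_0,\xi\rangle|^2$. With $x=s/s_0$,
\[
\frac\gamma{\gamma_0}=H(x)\,\frac{|\langle\xi_0,\xi\rangle|^2}{\|\xi\|^2+W(\xi,\xi)/s^2},\qquad H(x)=x\left(\frac{3-x}2\right)^5 .
\]
The fraction lies between 0 and 1, and the maximum of $H$ is $H(1/2)=3125/2048$. This is the first bound.

For the second, put $\eta=\xi_0$ in Eq.~\eqref{master} to get $W(\xi_0,\xi)=s(s-s_0)\langle\xi_0,\xi\rangle$. The Cauchy--Schwarz inequality $|W(\xi_0,\xi)|^2\le k\,W(\xi,\xi)$ then bounds the fraction by $(1+s_0^2y^2/k)^{-1}$, where $y=1-x$. (If $k=0$, only modes with $y=0$ radiate.) We have $H\le1$ unless $0<y<1$, and in that range
\[
H=1+\tfrac32y-\tfrac54y^3-\tfrac{15}{16}y^4-\tfrac9{32}y^5-\tfrac1{32}y^6\le1+\tfrac32y .
\]
Hence $\gamma/\gamma_0\le1+\max_y\left(\frac32y-s_0^2y^2/k\right)=1+9k/(16s_0^2)$, which is the second bound.

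So $t_{gw}$ is at least 65\% of its unmagnetized value, even in the magnetar regime where the Alfv\'en frequency exceeds $\Omega$. If the field is unstable, Eq.~\eqref{lower} gives the first bound divided by $1-\kappa^2/s^2$, for all modes with $|s|>\kappa$.

\section{Conclusions}\label{sec:concl}

We expressed the magnetic shift of a relativistic r-mode through integrals of the Maxwell stress and of the surface flux, Eqs.~\eqref{Win}--\eqref{shift}. The formula includes the metric perturbations and applies to any equilibrium field. Its input is a mode of the unmagnetized star, whose existence at finite compactness we assume on the basis of \cite{LAF,LFA}.

For aligned dipoles in uniform density and $\Gamma=2$ stars, the r-mode releases magnetic energy. Its frequency rises, and its growth time falls by five times the same fraction. Toroidal fields and, at uniform density, strongly inclined dipoles shift the frequency the other way. Relativity reduces the dipole shift as in Eq.~\eqref{PN}. No stable axisymmetric field makes the current quadrupole instability more than 1.53 times faster.

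The growth time results are Newtonian, and their relativistic corrections remain to be found. We have also left out stratification, the crust, superconductivity, dissipation and the nonlinear winding of the field \cite{RLS}, which matter for the instability window.

\appendix

\section{The response of a weakly magnetized star}\label{A1}

Result 1 is a statement of spectral concentration \cite{Kato}. The usual argument needs $\xi_0$ to lie in the domain of the perturbing operator. This fails in general when field lines cross the surface, because the mode then exerts a surface stress. We instead average over $q$, an idea taken from spectral averaging \cite{SW}.

Put $c_0=\kappa^2+1$ and $W_+(\xi)=W(\xi,\xi)+c_0\|\xi\|^2$, which is the squared norm of $\mathcal V$. For $\eta=u$, the imaginary part of the left side of Eq.~\eqref{resp} is
\begin{equation}\label{impart}
\Im s\,\left[\|u\|^2+qW(u,u)/|s|^2\right].
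\end{equation}
By the Lax--Milgram lemma, Eq.~\eqref{resp} has a unique solution for nonreal $s$ with $|s|^2>q\kappa^2$. Hydromagnetic instabilities are thus confined to a small disc around $s=0$.

We may assume $s_0>0$, by reversing the signs of $s$, $G$ and $u$ if needed. Set $s=s_0+q\zeta$ with $\Im\zeta>0$, and define $U=qu$, $\varphi(q,\zeta)=\langle\xi_0,U\rangle$ and $\zeta_0=k/s_0$. Equation \eqref{resp} reads
\begin{equation}\label{U}
\langle\eta,(s_0-G)U\rangle+q\left[\zeta\langle\eta,U\rangle-W(\eta,U)/s\right]=q\langle\eta,\xi_0\rangle .
\end{equation}

\emph{Step 1: complex $q$.} Fix $\zeta$ and let $q=|q|e^{-i\vartheta}$ with $0\le\vartheta\le\vartheta_0$. For small $\vartheta_0$ and $|q|$,
\[
\Im[q(\zeta+c_0/s)]\ge\tfrac12|q|\Im\zeta,\qquad-\Im(q/s)=|q|\,|s|^{-2}\left(s_0\sin\vartheta+|q|\Im\zeta\right)>0 .
\]
So Eq.~\eqref{U} is coercive on $\mathcal V$ in this sector, and its solution is holomorphic in $q$. The imaginary part with $\eta=U$ gives
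\begin{equation}\label{apriori}
\tfrac12\Im\zeta\,\|U\|^2+|s|^{-2}\left(s_0\sin\vartheta+|q|\Im\zeta\right)W_+(U)\le\|U\| .
\end{equation}
Hence $|\varphi|\le\|U\|\le2/\Im\zeta$ in the whole sector.

On a ray with $\vartheta>0$, $U$ is also bounded in $\mathcal V$. Let $U_0$ be a weak limit as $q\to0$ on that ray. Equation \eqref{U} gives $(s_0-G)U_0=0$, so $U_0$ is a multiple of $\xi_0$. For $\eta=\xi_0$ the first term of Eq.~\eqref{U} vanishes, and
\begin{equation}\label{test}
\zeta\varphi-W(\xi_0,U)/s=1 .
\end{equation}
Passing to the limit, $\varphi\to1/(\zeta-\zeta_0)$ on every such ray.

\emph{Step 2: the average over real $q$.} Write $q_1^{-1}\int_0^{q_1}\varphi\,dq=\int_0^1\varphi(q_1x,\zeta)\,dx$. By Cauchy's theorem we can move the path into the interior of the sector, keeping its ends. Dominated convergence then gives
\begin{equation}\label{mean}
\lim_{q_1\to0}\frac1{q_1}\int_0^{q_1}\varphi(q,\zeta)\,dq=\frac1{\zeta-\zeta_0}.
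\end{equation}

\emph{Step 3: individual values of $q$.} For real $q$, Eqs.~\eqref{impart} and \eqref{lower} give
\begin{equation}\label{herg}
-\Im\varphi\ge[1-O(q)]\Im\zeta\,\|U\|^2\ge[1-O(q)]\Im\zeta\,|\varphi|^2 .
\end{equation}
At $\zeta=\zeta_0+i$ we therefore have $|\varphi|\le1+O(q)$, while the average of $\varphi$ tends to $-i$. So the average of $|\varphi+i|^2=|\varphi|^2+2\Im\varphi+1$ tends to zero. Chebyshev's inequality on dyadic intervals gives a set $\mathcal S$ of density one along which $\varphi(q,\zeta_0+i)\to-i$.

The functions $\varphi(q,\cdot)$ form a normal family in the upper half plane. Let $\varphi_\infty$ be a limit along $\mathcal S$. By Eq.~\eqref{herg} and the minimum principle it has no zeros, and $\Im(1/\varphi_\infty-\zeta)\ge0$. Equality holds at $\zeta_0+i$, so $1/\varphi_\infty-\zeta$ is the constant $-\zeta_0$. Both inequalities in Eq.~\eqref{herg} then become equalities in the limit. Hence $\|U-\varphi\,\xi_0\|^2=\|U\|^2-|\varphi|^2\to0$. The lower half plane follows from $\varphi(q,\bar\zeta)=\overline{\varphi(q,\zeta)}$ and the same estimate. This proves (a).

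\emph{Step 4: the spectrum.} Fix $d>0$. On the circle $|\zeta-\zeta_0|=d$, the function $[(\zeta-\zeta_0)^2-d^2]\varphi$ is uniformly bounded, because $|\varphi|\le2/|\Im\zeta|$ by Eq.~\eqref{herg}. By (a), its contour integral tends to $-2\pi id^2$. The integral would vanish if the closed disc contained no spectrum. So for small $q\in\mathcal S$ the disc contains a point of the spectrum, which is real by Eq.~\eqref{impart}. This proves (b).

If $W(\xi_0,\cdot)$ is bounded on $\mathcal H$, the limit in Step 1 can be taken for real $q$ as well. Equation \eqref{apriori} gives $qW(\eta,U)=O(\sqrt q)$, and weak convergence in $\mathcal H$ suffices in Eq.~\eqref{test}. No values of $q$ are then excluded.

If $s_0$ is degenerate, take all $\eta\in\mathcal V\cap\ker(s_0-G)$ in Step 1. The limit in Eq.~\eqref{mean} becomes $\langle\xi_0,(\zeta-K_0/s_0)^{-1}\xi_0\rangle$, where $K_0$ represents $W$ on that subspace. The corresponding spectral measure has mean $k/s_0$.

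\emph{Proof of Eq.~\eqref{Finv}.} Let $s$ lie in a fixed compact subset of the upper half plane, and write $u=\xi_0/(s-s_0)+u_1$. Then $u_1$ solves Eq.~\eqref{resp} with right side $qW(\eta,\xi_0)/[s(s-s_0)]$. Equation \eqref{impart} gives
\[
\|u_1\|^2+qW_+(u_1)\le{\rm const}\;q\,W_+(u_1)^{1/2}.
\]
So $u_1$ is bounded in $\mathcal V$ and tends to zero in $\mathcal H$. It therefore tends to zero weakly in $\mathcal V$, and $W(\xi_0,u_1)\to0$, locally uniformly in $s$ by Vitali's theorem. Equation \eqref{resp} with $\eta=\xi_0$ is $(s-s_0)F-qW(\xi_0,u)/s=1$. Since $W(\xi_0,u)=F\,[k+o(1)]$, Eq.~\eqref{Finv} follows.

\section{The post-Newtonian coefficients}\label{A2}

We set $R=a(R)=1$, take $\epsilon=3M/4\pi$ constant and work to first order in $C$. Then
\[
N=1-\tfrac12C(3-r^2),\qquad e^{\lambda/2}=1+Cr^2,\qquad\omega=2C\Omega\left(1-\tfrac35r^2\right).
\]
Vector operations are now flat, and $[v_1,v_2,v_3]$ stands for the field with cylindrical components $(v_1,iv_2,v_3)e^{2i\phi}$. All angular integrals follow from the average of $\sin^{2j}\theta\cos^{2l}\theta$, which is $2^jj!\,(2l-1)!!/(2j+2l+1)!!$.

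\emph{The mode.} We rederive the mode of \cite{LAF} in a form that also covers the Cowling case. Write $\xi_0=e^{-\lambda/2}(X+Cv)$, with $v$ divergence-free and tangent to the surface, and $s_0=-\frac23\Omega(1-\varsigma C)$. Equation \eqref{mom} becomes $\nabla^2\beta=12CX$ inside the star. Matching to $\beta\propto r^{-5}X$ outside gives
\[
\beta[X]=gC\left(\tfrac67r^2-\tfrac65\right)X,
\]
where $g=1$ in the full theory and $g=0$ in the Cowling approximation.

By Eq.~\eqref{AG}, the condition $G\xi_0=s_0\xi_0$ says that $s_0[(1-2Cr^2)X+Cv+\beta]-i(X+Cv)\times Z$ is a gradient. Here $Z$ is $e^{-\lambda/2}$ times the curl of $\Omega(1-2C+Cr^2/5)\varpi\hat\phi$:
\[
Z_\varpi=-\tfrac25\Omega C\varpi z,\qquad Z_z=2\Omega\left[1-2C-\tfrac15C(3\varpi^2+4z^2)\right].
\]
With $A=2-6g/7$ and $Y=\varsigma+6g/5$, the terms of order $C$ give, for some function $P$,
\begin{align*}
3v_2-v_1+\varpi z\left[Y+Ar^2-6-\tfrac15(9\varpi^2+12z^2)\right]&=\partial_\varpi P,\\
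3v_1-v_2+\varpi z\left[Y+Ar^2-6-\tfrac{12}5r^2\right]&=2P/\varpi,\\
-v_3-\varpi^2\left[Y+Ar^2-\tfrac35z^2\right]&=\partial_zP .
\end{align*}
They are solved by $v=c_1\eta_1+c_2\eta_2+c_3\eta_3$, where
\[
\eta_1=r^2X,\qquad\eta_2=z^2X-[0,\varpi^3z,0],\qquad\eta_3=\varpi z\,[1-r^2,\;1-r^2-\varpi^2,\;0],
\]
\[
c_3=\tfrac76A-\tfrac{14}{15},\qquad c_2=c_3-3A+\tfrac{12}5,\qquad c_1=7A-4c_3-\tfrac92,\qquad Y=2-\tfrac23c_3,
\]
\[
P=\varpi^2z\left[-Y+(c_1-A)\varpi^2+\tfrac13\left(c_1+c_2-A+\tfrac35\right)z^2\right].
\]
So $(c_1,c_2,c_3,\varsigma)$ equals $(\frac{19}{10},-\frac{22}{35},\frac25,\frac8{15})$ for $g=1$ and $(\frac{39}{10},-\frac{11}5,\frac75,\frac{16}{15})$ for $g=0$.

\emph{The field.} Put $a=a_0+Ca_1$ with $a_0=(5r^2-3r^4)/2$. Equation \eqref{GS} gives $a_1''-2a_1/r^2={\rm const}\,r^2-\frac{69}2r^4$. The normalization and the exterior solution require $a_1(1)=0$ and $a_1'(1)=-3/2$, so
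\[
a_1=\tfrac3{56}\left(-9r^2+32r^4-23r^6\right).
\]
Equation \eqref{Lambda} gives $\Lambda_1-\Lambda_2=1/6-C/36$, and $e^{(\nu-\lambda)/2}=1-\frac32C-\frac12Cr^2$. The bracket in Eq.~\eqref{Wdip} is
\[
-\frac{16}3+C\left(\frac92+\frac7{22}-\frac{137}{231}+\frac7{18}\right)=-\frac{16}3\left(1-\frac{6395}{7392}\,C\right).
\]
The four corrections come from the two terms of the weight, from $a_1$ and from the exterior, in that order.

\emph{The cross terms.} These are needed only at Newtonian order. There $B=(3\varpi z,\,0,\,5-6\varpi^2-3z^2)$ and
\[
\delta_XB=\varpi\,[5-3r^2,\;5-3r^2-3\varpi^2,\;0]\quad(r<1),\qquad\delta_XB=-\nabla\left(\tfrac23r^{-3}\sin^2\theta\,e^{2i\phi}\right)\quad(r>1).
\]
Undoing the integration by parts in Eq.~\eqref{W} gives $4\pi W(\eta,X)=-\int\bar\eta\cdot f\,dV-\oint\bar\eta\cdot f_S\,do$. The volume term is
\[
f=\curl\delta_XB\times B+\curl B\times\delta_XB=\left[-6\varpi z(5-6\varpi^2-3z^2),\;-6\varpi z(5+3\varpi^2-3z^2),\;\varpi^2(45\varpi^2+63z^2-75)\right].
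\]
The surface term is $B_r$ times the outward jump of $\delta_XB$:
\[
f_S=\left\{-\tfrac{20}3\sin\theta\cos^2\theta\;\hat\theta+i\sin\theta\cos\theta\left(6\sin^2\theta-\tfrac{20}3\right)\hat\phi\right\}e^{2i\phi}.
\]
Table \ref{tab} lists the integrals. Its first column gives $W(X,X)=-256/315$, which independently confirms the value $w_2=-16/3$ found from the Maxwell stress.

\begin{table}[h]
\caption{Newtonian integrals for the uniform density dipole, with $R=a(R)=1$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\eta$ & $X$ & $\eta_1$ & $\eta_2$ & $\eta_3$\\ \hline
$3465\int\bar\eta\cdot f\,dV/4\pi$ & $7392$ & $5408$ & $1184$ & $384$\\
$3465\oint\bar\eta\cdot f_S\,do/4\pi$ & $-4576$ & $-4576$ & $-1408$ & $704$\\
$3465\,W(\eta,X)$ & $-2816$ & $-832$ & $224$ & $-1088$\\
$\langle\eta,X\rangle/I$ & $1$ & $7/9$ & $1/9$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{The total.} To this order $\xi_0=X+C[(c_1-1)\eta_1+c_2\eta_2+c_3\eta_3]$. Relative to their Newtonian values, $W(\xi_0,\xi_0)$ and $\langle\xi_0,\xi_0\rangle$ are multiplied by $1+d_WC$ and $1+d_IC$, where
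\begin{align*}
d_W&=-\tfrac{6395}{7392}+2\left[\tfrac{13}{44}(c_1-1)-\tfrac7{88}c_2+\tfrac{17}{44}c_3\right],\\
d_I&=2-\tfrac79A-\tfrac65g+2\left(\tfrac79c_1+\tfrac19c_2\right).
\end{align*}
In $d_I$ we used $(\epsilon+p)/N=\epsilon(1+2C-Cr^2)$. By Eq.~\eqref{shift}, the Newtonian shift $\frac89\Omega\mathcal B$ is multiplied by $1+(d_W-d_I+\varsigma)C$, with
\begin{align*}
d_W-d_I+\varsigma&=-\frac{6395}{7392}+\frac{207}{220}-\frac{859}{315}+\frac8{15}=-\frac{234829}{110880}\qquad(g=1),\\
d_W-d_I+\varsigma&=-\frac{6395}{7392}+\frac{173}{55}-\frac{271}{45}+\frac{16}{15}=-\frac{296629}{110880}\qquad(g=0).
\end{align*}
This gives Eq.~\eqref{PN} and its Cowling counterpart.

\end{document}
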